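\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sech}{\operatorname{sech}}

\title{On the six-wave interaction system and its space-time shifted reduction\\ in $2+1$ dimensions: inverse scattering, blow-up and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The initial value problem for the $2+1$ dimensional six-wave interaction system is solved for all square integrable data, with no assumption of smallness or symmetry. The scattering transform is shown to be a bijection onto an explicit set of operators. The zeros of a Fredholm determinant then decide whether a solution blows up in finite time, grows without bound in infinite time, or splits into six free waves. The solutions of the space-time shifted nonlocal three-wave system are shown to be those generated by operators that are unitary in an indefinite metric. Explicit lumps of this system are obtained, and they realize all three alternatives. Finally, six-wave solutions are proved to be global when the normalized mass of each pair of waves is below $\log(4/3)$. This constant is sharp.
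\end{abstract}

\tableofcontents

\section{Introduction}

In a dispersive medium with a quadratic response, three wave packets exchange energy efficiently when their wave vectors and their frequencies both sum to zero. If the underlying field is complex, the amplitudes of $e^{i\theta_j}$ and $e^{-i\theta_j}$ are independent, and the envelopes obey the integrable six-wave system of Ablowitz and Haberman \cite{AH}. This system was obtained for water waves by Ablowitz, Luo and Musslimani \cite{ALM6}, and in nonlinear optics by Ablowitz, Gupta, Musslimani and Ossi \cite{AGMO}.

Besides the classical three-wave equations, the system has nonlocal reductions. In $1+1$ dimensions the reverse space-time case was studied by Gerdjikov, Grahovski and Ivanov \cite{GGI} and solved by the inverse scattering transform (IST) in \cite{ALM3}. The space-time shifted case was solved in \cite{AGMO}. In $2+1$ dimensions, Ablowitz and Musslimani \cite{AM} introduced the reverse space-time system and suggested that blow-up is likely in general. It was pointed out in \cite{AGMO} that no solutions of either nonlocal system had been presented in that dimension.

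The linear problem in the plane has a long history. The dressing method is due to Zakharov and Shabat \cite{ZS}. Lumps of the classical equations were found by Craik \cite{Craik}, Cornille \cite{Cornille} and Kaup \cite{KaupLump}. The IST was developed by Kaup \cite{Kaup} in characteristic coordinates, by Fokas and Ablowitz \cite{FA}, and by Nizhnik \cite{Nizhnik}, whose theory rests on Volterra equations and triangular factorization. A rigorous treatment of the Cauchy problem was given by Fokas and Sung \cite{FS}. As far as we know, the available global results require either a small norm or a Hermitian type symmetry. The nonlocal reductions have no such symmetry.

In this article we solve the $2+1$ dimensional problem in $L^2(\R^2)$, the space left invariant by the scaling of the equations. The results are the following.
\begin{enumerate}
\item[i)] The scattering transform is defined for all six-wave data and its range is determined (Theorem 1).
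\item[ii)] The exact lifespan and the long time behavior of every solution are read off from a determinant (Theorem 2).
\item[iii)] All $L^2$ solutions of the shifted nonlocal system are characterized (Theorem 3), and explicit ones are given (Sec.~\ref{lumps}). Blow-up and scattering each occur on a nonempty open set of data.
\item[iv)] The sharp smallness constant for global existence of the six-wave system is found (Theorem 4).
\end{enumerate}
The characteristic coordinates, the dressing formula with its finite rank case, and the use of triangular factorization are taken from the works above.

\section{The six-wave system and its shifted reduction}

Let $C_1<C_2<C_3$, and let $(j,k,m)$ denote a permutation of $(1,2,3)$. In the notation of \cite{AGMO}, the six-wave system is
\begin{equation}\label{six}
D_mQ_m=-iR_jR_k,\qquad D_mR_m=iQ_jQ_k,\qquad D_m=\partial_t+C_m\partial_x+C_m(C_j+C_k)\partial_y .
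\end{equation}
Let $\epsilon_m=\pm1$ with $\epsilon_1\epsilon_2\epsilon_3=1$, and put $\nu_m=(-1)^{m+1}$. The reduction
\begin{equation}\label{red}
R_m(x,y,t)=\nu_m\epsilon_mQ_m^*(x_0-x,y_0-y,t_0-t)
\end{equation}
gives the space-time shifted three-wave system
\begin{equation}\label{three}
D_mQ_m(x,y,t)=i\nu_m\epsilon_m\,(Q_j^*Q_k^*)(x_0-x,y_0-y,t_0-t).
\end{equation}
Data are prescribed at $t=t_0/2$. As in \cite[Eq.~(2.9)]{AGMO}, we measure $(x,y,t)$ from the point $(x_0,y_0,t_0)/2$, so that the shifts no longer appear.

The characteristic coordinates
\begin{equation}
\xi_m=\frac{C_mx-y+C_jC_kt}{(C_m-C_j)(C_m-C_k)}
\end{equation}
satisfy $D_m=\partial/\partial\xi_m$ and $t=\xi_1+\xi_2+\xi_3$. At fixed $t$ we have $dx\,dy=\Delta\,d\xi_j\,d\xi_k$, where $\Delta=(C_2-C_1)(C_3-C_1)(C_3-C_2)$. For cyclic $(j,k,m)$ set $\beta_{jk}=-iQ_m$ and $\beta_{kj}=iR_m$. Then \eqref{six} becomes
\begin{equation}\label{beta}
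\partial_{\xi_m}\beta_{jk}=\beta_{jm}\beta_{mk}.
\end{equation}
For the IST we reverse the second axis. With $\zeta_j=\nu_j\xi_j$ and $N_{jk}=\nu_k\beta_{jk}$, the system keeps its form,
\begin{equation}\label{N}
\partial_{\zeta_m}N_{jk}=N_{jm}N_{mk},\qquad t=\zeta_1-\zeta_2+\zeta_3,
\end{equation}
and \eqref{red} reads
\begin{equation}\label{redN}
N_{jk}(\zeta)=-\epsilon_j\epsilon_kN_{kj}^*(-\zeta).
\end{equation}

Let $\Sigma_t$ be the plane of constant $t$. On it we regard $N_{jk}$ as a function of $(\zeta_j,\zeta_k)$, and we write $\|N(t)\|$ for the norm in $L^2(\R^2)^6$. By a \emph{solution} on a time interval we mean measurable functions $N_{jk}$ with two properties:
\begin{itemize}
\item For almost every $(\zeta_j,\zeta_k)$, $N_{jk}$ is locally absolutely continuous in $\zeta_m$ and satisfies \eqref{N}.
\item On each compact time interval, $|N_{jk}(\zeta)|\le h_{jk}(\zeta_j,\zeta_k)$ for some $h_{jk}\in L^2(\R^2)$.
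\end{itemize}
Solutions are continuous in $t$ with values in $L^2$. They are determined by their data; see the Appendix. The right side of \eqref{redN} is a solution whenever $N$ is. Hence the reduction persists if it holds at $t=0$.

\section{Inverse scattering transform in $2+1$ dimensions}

We work in the compact cube $[-\infty,\infty]^3$, and a bar denotes closure in it. Then $\overline\Sigma_t=\Sigma_t\cup\mathcal H$, where $\mathcal H$ is the set of points whose $\xi$ coordinates include both $+\infty$ and $-\infty$. This is a hexagon of edges of the cube, and it does not depend on $t$. In the coordinates $\zeta$ it contains the edges
\begin{equation}
e_1(r)=(r,-\infty,-\infty),\qquad e_2(r)=(+\infty,r,-\infty),\qquad e_3(r)=(+\infty,+\infty,r).
\end{equation}
The point $e_j(r)$ is one end of the line $\ell_j(r)=\Sigma_0\cap\{\zeta_j=r\}$.

Let $P_\zeta$ be the projection in $L^2(\R;\mathbb C^3)$ that restricts the $j$th component to $(-\infty,\zeta_j)$. The scattering data will be an operator $G=I-F$ with $F$ Hilbert--Schmidt (HS). Define
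\begin{equation}
\tau(\zeta)={\det}_2(I-P_\zeta F),\qquad Z=\{\zeta\in[-\infty,\infty]^3:\ \tau(\zeta)=0\}.
\end{equation}
Since $P_\zeta F$ is continuous in the HS norm, $\tau$ is continuous and $Z$ is compact. A point lies outside $Z$ exactly when $P_\zeta GP_\zeta$ is invertible on the range of $P_\zeta$.

We call $G$ \emph{admissible} if $Z\cap\overline\Sigma_0=\emptyset$. We call it \emph{normalized} if $G=LU$, where $L$ and $U$ are lower and upper triangular $3\times3$ block operators with identity diagonal blocks. Equivalently, the three pivots of $G$ equal $I$:
\begin{equation}\label{pivots}
G_{11}=G_{22}-G_{21}G_{12}=G_{33}-G_{31}G_{13}-(G_{32}-G_{31}G_{12})(G_{23}-G_{21}G_{13})=I.
\end{equation}
A normalized operator is thus given by six kernels in $L^2(\R^2)$, the off-diagonal blocks of $L$ and $U$.

Two classical facts will be used \cite{GK,DS}.
\begin{itemize}
\item[(F1)] An HS operator $V$ that is triangular with respect to a continuous chain of projections from $0$ to $I$ is quasinilpotent. Moreover $\|(I+V)^{-1}\|\le\exp\frac12(1+\|V\|_{HS}^2)$ (Carleman's inequality).
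\item[(F2)] Let $D-I$ be HS on $L^2(\R)$, and let the compression of $D$ to $(-\infty,r)$ be invertible for all $r\le\infty$. Then $D=V_-V_+$ for unique $V_\mp$ such that $V_-\!-I$ and $V_+\!-I$ are HS with kernels supported in $s<r$ and $s>r$, respectively (Gohberg--Krein factorization).
\end{itemize}
Kernels are written with $r$ as the row variable and $s$ as the column variable. The symbol $C(\cdot)$ denotes a finite increasing function that may change from line to line.

\subsection{Direct scattering problem}

Let $q=N(0)\in L^2(\R^2)^6$. The system \eqref{N} is the compatibility condition of $\partial_{\zeta_m}\psi_j=N_{jm}\psi_m$, $m\ne j$. The part of this linear problem that is tangent to $\Sigma_0$ is
\begin{equation}\label{lax}
d\psi_j=\sum_{m\ne j}q_{jm}\psi_m\,d\zeta_m\quad\text{along each line }\ell_j(r).
\end{equation}
For $k=1,2,3$ and $s\in\R$, define the eigenfunction $(\psi_{jk}(\zeta;s))_{j=1}^3$ by \eqref{lax} and
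\begin{equation}\label{bc}
\psi_{jk}(\zeta;s)=q_{jk}(\zeta_j,s)\ \text{ on }\ell_k(s)\quad(j\ne k),\qquad \psi_{kk}(e_k(r);s)=0 .
\end{equation}
This is an integral equation $\psi=\psi^0+\mathcal K\psi$, with $\psi^0_j=q_{jk}(\zeta_j,s)$ for $j\neq k$ and $\psi^0_k=0$. We solve it among triples for which $\psi_j$ is continuous on almost every closed line $\overline{\ell_j(r)}$, with the norm
\[
\|\psi\|=\max_j\Big\|\sup_{\ell_j(r)}|\psi_j|\Big\|_{L^2(dr)} .
\]
Since $\zeta_m$ is a coordinate on $\ell_j(r)$, the Cauchy--Schwarz inequality gives
\[
\int_{\ell_j(r)}|q_{jm}\psi_m|\,|d\zeta_m|\le\|q_{jm}(r,\cdot)\|_{L^2}\|\psi\|,\qquad\text{so that}\qquad\|\mathcal K\|\le2\|q\|.
\]

Now cut $\Sigma_0$ along lines $\zeta_k=\mathrm{const}$, one of which is $\ell_k(s)$, into at most $2+16\|q\|^2$ strips on each of which $q$ has norm at most $1/4$. Each line $\ell_k$ stays in one strip. The other two components are integrated outward from $\ell_k(s)$. The equation can therefore be solved one strip at a time, moving away from $\ell_k(s)$, and on each strip it is a contraction with constant $1/2$. Hence $\|(I-\mathcal K)^{-1}\|\le C(\|q\|)$, uniformly in $s$.

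The same holds for every complex multiple of $q$, so the Neumann series converges. The eigenfunctions are thus measurable in $s$ and entire in $q$, and
\begin{equation}\label{psibound}
\iint\sup_{\zeta\in\ell_j(r)}|\psi_{jk}(\zeta;s)|^2\,dr\,ds\le C(\|q\|).
\end{equation}

Let $\gamma\subset\Sigma_0$ be a line with direction $(1,2,1)$. All three coordinates increase along it, so the $P_\zeta$ with $\zeta\in\overline\gamma$ form a continuous chain. Let $\gamma_j(r)$ be the point of $\gamma$ with $\zeta_j=r$, and define
\[
\Psi^\gamma_{jk}(r,s)=\psi_{jk}(\gamma_j(r);s).
\]
By \eqref{psibound} this kernel is HS. Write $\Psi^\gamma=\Psi^\gamma_-+\Psi^\gamma_+$, where $\Psi_-^\gamma$ is the part in which $\gamma_k(s)$ precedes $\gamma_j(r)$. Both parts are triangular for the chain. With $\gamma_0$ the line through the origin, the scattering data are
\begin{equation}\label{Gq}
G[q]=(I+\Psi_-^{\gamma_0})^{-1}(I-\Psi_+^{\gamma_0}).
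\end{equation}
By (F1), $G[q]-I$ is an entire HS-valued function of $q$, of norm at most $C(\|q\|)$.

\subsection{Inverse scattering}\label{inverse}

Let $F$ be any HS operator. After changing its kernel on a null set, we may assume that every row $a_j(r)=F_{j\cdot}(r,\cdot)$ and every column $b_k(s)=F_{\cdot k}(\cdot,s)$ is square integrable. For $\zeta\notin Z$, the Marchenko equation
\begin{equation}\label{GLM}
\Gamma(\zeta)-\Gamma(\zeta)P_\zeta F=F
\end{equation}
has the solution $\Gamma=F(I-P_\zeta F)^{-1}$, with kernel
\[
\Gamma_{jk}(\zeta;r,s)=F_{jk}(r,s)+a_j(r)(I-P_\zeta F)^{-1}P_\zeta\,b_k(s).
\]
For every $(r,s)$ this is continuous in $\zeta$, and
\begin{equation}\label{dom}
|\Gamma_{jk}(\zeta;r,s)|\le|F_{jk}(r,s)|+\|(I-P_\zeta F)^{-1}\|\,\|a_j(r)\|\,\|b_k(s)\| .
\end{equation}
On a compact set disjoint from $Z$, \eqref{dom} provides a single majorant in $L^2(dr\,ds)$.

The rows of $\Gamma$ are $a_j(r)(I-P_\zeta F)^{-1}$ and its columns are $(I-FP_\zeta)^{-1}b_k(s)$. Therefore the identity
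\[
(I-P'F)^{-1}P'-(I-PF)^{-1}P=(I-P'F)^{-1}(P'-P)(I-FP)^{-1}
\]
gives
\begin{equation}\label{diff}
\Gamma_{jk}(\zeta';r,s)-\Gamma_{jk}(\zeta;r,s)=\sum_{m=1}^3\int_{\zeta_m}^{\zeta_m'}\Gamma_{jm}(\zeta';r,u)\Gamma_{mk}(\zeta;u,s)\,du .
\end{equation}
Take a segment disjoint from $Z$, sum \eqref{diff} over a partition of it, and refine the partition. By \eqref{dom} and dominated convergence we obtain, in integrated form,
\begin{equation}\label{dGamma}
d\Gamma_{jk}(\zeta;r,s)=\sum_{m=1}^3\Gamma_{jm}(\zeta;r,\zeta_m)\,\Gamma_{mk}(\zeta;\zeta_m,s)\,d\zeta_m .
\end{equation}
In particular the functions
\begin{equation}\label{rec}
N_{jk}(\zeta)=\Gamma_{jk}(\zeta;\zeta_j,\zeta_k),\qquad j\ne k,
\end{equation}
satisfy \eqref{N} off $Z$. Admissible operators form an open set. On it $(I-P_\zeta F)^{-1}$ is holomorphic in $F$, uniformly for $\zeta\in\overline\Sigma_0$. Hence $N(0)\in L^2(\R^2)^6$ is holomorphic in $F$.

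\subsection{Characterization of the scattering data}

\begin{itemize}
\item \textbf{Theorem 1.} \emph{The map $q\mapsto G[q]$ is a holomorphic bijection from $L^2(\R^2)^6$ onto the set of admissible normalized operators. Its inverse is given by \eqref{rec} on $\Sigma_0$. Moreover, for $F=I-G[q]$,}
\begin{equation}\label{apriori}
\sup_{\zeta\in\overline\Sigma_0}\|(I-P_\zeta F)^{-1}\|\le C(\|q\|).
\end{equation}
\end{itemize}

First let $G$ be admissible and normalized, and define $q$ by \eqref{rec}. We claim that $\Gamma_{jk}(\zeta;\zeta_j,s)$ are the eigenfunctions of $q$. They have finite norm by \eqref{dom}, they satisfy \eqref{lax} by \eqref{dGamma}, and the first condition in \eqref{bc} is \eqref{rec}.

For the second condition, note that at $\zeta=e_k(-\infty)$ the projection $P_\zeta$ retains the first $k-1$ components. There $I-\Gamma_{kk}$ is the $k$th pivot of $G$, so $\Gamma_{kk}=0$. Equation \eqref{diff} with $\zeta'=e_k(r)$ then gives $\Gamma_{kk}(e_k(r);r,s)=0$ for almost all $(r,s)$. This proves the claim.

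Next take the row $(j,r)$ of \eqref{GLM} at $\zeta=\gamma_j(r)$. This gives $\Psi^\gamma-\Psi^\gamma_-F=F$, that is,
\begin{equation}\label{fact}
(I+\Psi^\gamma_-)\,G=I-\Psi^\gamma_+\qquad\text{for every }\gamma .
\end{equation}
Choosing $\gamma=\gamma_0$ shows that $G=G[q]$.

It remains to show that every $q$ arises in this way. Consider the holomorphic map from the six blocks of $L$ and $U$ to $N(0)$. Its derivative at zero is minus the identity. By the inverse function theorem, every small $q$ is attained.

For arbitrary $q$, consider the data $\lambda q$ with $\lambda\in\mathbb C$. By what has been proved, $G[\lambda q]$ satisfies \eqref{pivots} and \eqref{fact} for small $\lambda$. All terms in these identities are entire in $\lambda$, so they hold for every $\lambda$. In particular $G[\lambda q]$ is normalized.

Given $\zeta\in\Sigma_0$, choose $\gamma$ through $\zeta$ and put $P=P_\zeta$. Triangularity gives $P\Psi_-^\gamma=P\Psi_-^\gamma P$ and $\Psi_+^\gamma P=P\Psi_+^\gamma P$. By \eqref{fact}, the inverse of $PGP$ on the range of $P$ is
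\[
P(I-\Psi^\gamma_+)^{-1}P(I+\Psi^\gamma_-)P .
\]
Its norm is at most $C(\|\lambda q\|)$, by (F1) and \eqref{psibound}. The operator $I-PF$ is block triangular with diagonal blocks $PGP$ and $I$, so its inverse obeys a bound of the same kind. This uniform bound extends to $\overline\Sigma_0$ by norm continuity. Thus \eqref{apriori} holds and $G[\lambda q]$ is admissible for all $\lambda$.

Finally, the potential reconstructed from $G[\lambda q]$ is entire in $\lambda$ and equals $\lambda q$ for small $\lambda$. It therefore equals $q$ at $\lambda=1$. Theorem 1 is proved.

\subsection{Time evolution, conserved quantities and blow-up}

For $G=G[q]$ define
\[
T_+=\inf\{t>0:\ Z\cap\Sigma_t\neq\emptyset\},\qquad Z_+=Z\cap\overline{\{t\ge0\}},
\]
with $\inf\emptyset=\infty$. Negative times are treated in the same way.

\begin{itemize}
\item \textbf{Theorem 2.} \emph{For every $q\in L^2(\R^2)^6$ we have $T_+>0$, and \eqref{rec} on $[0,T_+)$ is the maximal forward solution with data $q$. Exactly one of the following holds.}
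\begin{enumerate}
\item[(a)] \emph{$T_+<\infty$. Then $\|N(t)\|\to\infty$ as $t\to T_+$.}
\item[(b)] \emph{$T_+=\infty$ and $Z_+\ne\emptyset$. Then $\|N(t)\|\to\infty$ as $t\to\infty$.}
\item[(c)] \emph{$Z_+=\emptyset$. Then the solution scatters: each $N_{jk}(t)$ converges in $L^2(d\zeta_j\,d\zeta_k)$ as $t\to\infty$. The limit is \eqref{rec} evaluated at $\xi_m=+\infty$.}
\end{enumerate}
\emph{In particular, a solution with $\liminf_{t\to T_+}\|N(t)\|<\infty$ is global and scatters.}
\end{itemize}

Suppose that $T_+$ is finite. By compactness $Z$ meets $\overline\Sigma_{T_+}$. Since $Z$ misses $\overline\Sigma_0\supset\mathcal H$, it follows that $T_+>0$ and that $Z$ meets $\Sigma_{T_+}$ itself.

For any $T<T_+$, the closure of the slab $0\le t\le T$ is the union of the slab and $\mathcal H$, so it misses $Z$. By \eqref{dom}, formula \eqref{rec} is then a solution on $[0,T]$. Theorem 1 applies to each plane $\Sigma_t$ after a translation, which does not affect the normalization. Hence, for $0\le t<T_+$,
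\begin{equation}\label{apriorit}
\sup_{\zeta\in\Sigma_t}\|(I-P_\zeta F)^{-1}\|\le C(\|N(t)\|).
\end{equation}

In cases (a) and (b) there are points $\zeta(t)\in\Sigma_t$ that tend to a point of $Z$ as $t\to T_+$. In case (a) this is clear. In case (b), a point of $Z_+$ has some $\xi$ coordinates equal to $+\infty$ and the others finite. Keep the finite ones fixed, and give the others the common value that makes the sum equal to $t$. In both cases the left side of \eqref{apriorit} tends to infinity, and so does $\|N(t)\|$. Together with uniqueness, this also proves maximality.

In case (c), the majorant \eqref{dom} holds on all of $\overline{\{t\geq0\}}$, and dominated convergence applies. Theorem 2 is proved.

The argument also shows that the direct problem posed on $\Sigma_t$ returns the same $G$ for every $t$. The six kernels of $L$ and $U$ are therefore conserved quantities, and they are complete in the sense that they determine the solution. Since $\tau$ depends continuously on $q$, uniformly on the cube, case (c) holds on an open set of data.

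\subsection{Symmetries of the scattering data}\label{symm}

Define $(Jf)_j(r)=\epsilon_jf_j(-r)$, and let $\dagger$ denote the adjoint.

\begin{itemize}
\item \textbf{Theorem 3.} \emph{The solutions of the shifted system \eqref{three} with $L^2$ data are exactly those given by \eqref{rec} with $G$ admissible, not necessarily normalized, and}
\begin{equation}\label{Junitary}
G^\dagger JG=J .
\end{equation}
\emph{Theorem 2 applies with the set $Z$ of this operator, and $Z=-Z$.}
\end{itemize}

We first describe the freedom in $G$. Let $\mathcal V_-$ and $\mathcal V_+$ be the groups of block diagonal operators whose blocks are of the two types in (F2). We claim that
\begin{equation}\label{gauge}
G\quad\text{and}\quad G'=V_-GV_+,\qquad V_\pm\in\mathcal V_\pm,
\end{equation}
have the same $Z$ and the same $N$.

Let $P=P_\zeta$ and $P^\perp=I-P$. Then $PG'P=(PV_-P)(PGP)(PV_+P)$, which proves the statement about $Z$. The Schur complement of $PGP$ in $G$ is $P^\perp(I-\Gamma)P^\perp$, so
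\[
P^\perp(I-\Gamma')P^\perp=(P^\perp V_-P^\perp)\,(I-\Gamma)\,(P^\perp V_+P^\perp).
\]
For $j\ne k$, $r>\zeta_j$ and $s>\zeta_k$, this expresses $\Gamma'_{jk}(\zeta;r,s)-\Gamma_{jk}(\zeta;r,s)$ as a sum of integrals over $(\zeta_j,r)$, over $(\zeta_k,s)$, and over their product. All terms are continuous in $\zeta$. By using a countable dense set of $\zeta$, the exceptional null set of $(r,s)$ can thus be taken independent of $\zeta$. Letting $\zeta_j\uparrow r$ and $\zeta_k\uparrow s$ gives $N'=N$.

Now let $G$ be admissible. The edges $e_k$ miss $Z$, so the pivots of $G$ exist and satisfy the hypothesis of (F2). Factoring them shows that $G=V_-G_0V_+$ with $G_0$ normalized, for unique $V_\pm$. By Theorem 1, two admissible operators with the same data $q$ are therefore related by \eqref{gauge}, again with unique $V_\pm$.

An admissible $G$ is invertible, because $e_3(+\infty)\notin Z$. Put $G^\sharp=J(G^\dagger)^{-1}J$. The map $\sharp$ is an involution, it preserves products, and it preserves each of $\mathcal V_\pm$. For $\tilde F=I-G^{-1}=-FG^{-1}$ we have $I-P^\perp\tilde F=(I-PF)G^{-1}$, and so
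\[
\tilde F(I-P^\perp\tilde F)^{-1}=-F(I-PF)^{-1}.
\]
Since $JP_\zeta J=P^\perp_{-\zeta}$, it follows that $Z^\sharp=-Z$ and $\Gamma^\sharp(\zeta)=-J\,\Gamma(-\zeta)^\dagger J$. Passing to kernels as above,
\[
N^\sharp_{jk}(\zeta)=-\epsilon_j\epsilon_kN^*_{kj}(-\zeta).
\]
Condition \eqref{Junitary} says that $G^\sharp=G$. It therefore implies \eqref{redN} and $Z=-Z$.

Conversely, let $q$ satisfy \eqref{redN} and put $G=G[q]$. Then $G^\sharp$ has the same data, so $G^\sharp=V_-GV_+$. Applying $\sharp$ again and using uniqueness gives $V_\pm^\sharp=V_\pm^{-1}$. The spectrum of $V_\pm$ is $\{1\}$, so the binomial series defines $V_\pm^{1/2}\in\mathcal V_\pm$, and $(V_\pm^{1/2})^\sharp=V_\pm^{-1/2}$. The operator $V_-^{1/2}GV_+^{1/2}$ is then fixed by $\sharp$ and generates the same solution. Theorem 3 is proved.

\section{Lump solutions}\label{lumps}

Let $f_j(s)$ be rows and $g_j(s)$ columns of length $n$, with entries in $L^2(\R)$. Put
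\begin{equation}\label{lump}
W(\zeta)=W(0)-\sum_{j=1}^3\int_0^{\zeta_j}g_j(s)f_j(s)\,ds,\qquad N_{jk}=f_j(\zeta_j)\,W(\zeta)^{-1}g_k(\zeta_k).
\end{equation}
Suppose that $\det W\ne0$ on $\overline\Sigma_0$, and let $W_-=W(e_1(-\infty))$. Then \eqref{lump} is \eqref{rec} for the kernel $F_{jk}(r,s)=f_j(r)W_-^{-1}g_k(s)$. Also $\det(I-P_\zeta F)=\det W(\zeta)/\det W_-$, so $Z=\{\det W=0\}$.

To obtain solutions of the shifted system, take
\begin{equation}\label{lumpred}
g_j(s)=\epsilon_jf_j(-s)^\dagger,\qquad W(0)=iK,\qquad K=K^\dagger .
\end{equation}
Then $W(-\zeta)^\dagger=-W(\zeta)$, and \eqref{redN} follows. Hence
\[
Q_1=iN_{23},\qquad Q_2=iN_{31},\qquad Q_3=-iN_{12}
\]
solve \eqref{three}. This family contains $3n$ arbitrary functions. By Theorem 2, a member is global if and only if $\det W$ has no zero in $\R^3$.

First, suppose that $K$ is definite and each $f_j$ is even or odd. Then $W-iK$ is Hermitian, so $\|W^{-1}\|\le\|K^{-1}\|$ on the whole cube. These lumps are global and scatter, for every $n$ and every size of the $f_j$. For $n=1$, $K=\kappa\neq0$ and $f_j=\alpha_j\sech s$ with real $\alpha_j$, they are
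\begin{equation}
\begin{pmatrix}Q_1\\Q_2\\Q_3\end{pmatrix}
=\frac{i}{i\kappa-\sum_j\epsilon_j\alpha_j^2\tanh\zeta_j}
\begin{pmatrix}\epsilon_3\alpha_2\alpha_3\sech\zeta_2\sech\zeta_3\\ \epsilon_1\alpha_3\alpha_1\sech\zeta_3\sech\zeta_1\\ -\epsilon_2\alpha_1\alpha_2\sech\zeta_1\sech\zeta_2\end{pmatrix}.
\end{equation}

Next, take $n=1$, $K=\kappa$ and $(\omega_1,\omega_2,\omega_3)=(1,2,1)$. Let $f_j=(\omega_j+2i\tanh s)^{1/2}\sech s$, multiplied by $\operatorname{sgn}s$ if $\epsilon_j=-1$. With $u_j=\tanh\zeta_j\in[-1,1]$ we find
\begin{equation}\label{Wex}
W=i(\kappa-|u|^2)-(u_1+2u_2+u_3).
\end{equation}
The zeros lie in the plane $u_2=-(u_1+u_3)/2$. On this plane, the points with $u_1+u_3=0$ belong to $\overline\Sigma_0$, and on them $|u|^2$ ranges over $[0,2]$. At the points with $u_1+u_3>0$ we have $\xi_1+\xi_3>0$ and $\xi_2>0$, so $0<t\le\infty$; the remaining points are their negatives. The maximum $|u|^2=3$ is attained only at the corners $\pm(1,-1,1)$. Thus the operator is admissible exactly when $\kappa\notin[0,2]$, and Theorem 2 gives:
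\begin{itemize}
\item For $2<\kappa<3$ the solution blows up at a time $T_+\le3\operatorname{artanh}\sqrt{\kappa/3}$.
\item For $\kappa=3$ it is global and its $L^2$ norm tends to infinity.
\item For $\kappa>3$ or $\kappa<0$ it is global and scatters.
\end{itemize}

The finite time blow-up is stable. At the zero $u=\sqrt{\kappa/3}\,(1,-1,1)$, the gradients of the real and imaginary parts of \eqref{Wex} are independent. Since $\tau$ is $W$ times a continuous nonvanishing factor, $\tau$ has nonzero winding number around a small disc in $\{0<t<\infty\}$. Write $G=V_-G[q]V_+$. For $q'$ near $q$ in $L^2$, the determinant belonging to $V_-G[q']V_+$ is uniformly close to $\tau$, so it also vanishes in the disc. Hence blow-up, as anticipated in \cite{AM}, occurs on an open set of data for \eqref{three}. So does scattering.

\section{A sharp threshold for global existence}

Define the masses of the three pairs of waves at the initial time, and three angles, by
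\begin{equation}
M_m=\frac1{2\Delta}\iint_{\R^2}\big(|Q_m|^2+|R_m|^2\big)\,dx\,dy,\qquad \vartheta_m=\arccos e^{-M_m/2}.
\end{equation}
No relation between $Q_m$ and $R_m$ is assumed.

\begin{itemize}
\item \textbf{Theorem 4.} \emph{If $\max_mM_m<\log(4/3)$, the solution of \eqref{six} is global and scatters in both time directions. More generally, this holds whenever}
\begin{equation}\label{angle}
\vartheta_1+\vartheta_2+\vartheta_3<\pi/2\qquad\text{and}\qquad\max_mM_m\le\log(10/7).
\end{equation}
\emph{Any three positive angles with sum $\pi/2$ are realized by smooth compactly supported data that blow up in finite time. This includes $M_1=M_2=M_3=\log(4/3)$.}
\end{itemize}

Since $M_m=\log(4/3)$ corresponds to $\vartheta_m=\pi/6$, the first assertion follows from the second. The proof compares the solution with a nonnegative one, whose operator $G$ is assembled from the three pairs separately. Throughout we use the coordinates $\xi$. The formulae of Sec.~\ref{inverse} apply equally to \eqref{beta}, with $P_\xi$ in place of $P_\zeta$.

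\subsection{An estimate for one pair of waves}

Let $q,\tilde q\in L^2(\R^2)$ be real scalar functions. We first show that there is a real HS operator
\[
F=\begin{pmatrix}0&F_{12}\\F_{21}&0\end{pmatrix}
\]
for which $I-P_\xi F$ is invertible on all of $[-\infty,\infty]^2$ and \eqref{rec} gives $N_{12}=q$ and $N_{21}=\tilde q$.

Apply Theorem 1 to data whose only nonzero entries are $q_{13}=q$ and $q_{31}=\tilde q$. Then $\psi_{jk}=0$ if $j=2$ or $k=2$, so the second block row and column of $I-G$ vanish. Thus $\tau$ does not depend on $\zeta_2$. Since $\overline\Sigma_0$ projects onto the whole $(\zeta_1,\zeta_3)$ square, $Z$ is empty. We have $G_{11}=I$, and (F2) with \eqref{gauge} allows us to make $G_{33}=I$ as well. All steps preserve reality. Renaming the indices and the variables gives $F$.

The main estimate is
\begin{equation}\label{key}
\big\|\tfrac12(F_{12}+F_{21}^T)\big\|^2\le1-e^{-M}\qquad\text{if}\quad M=\tfrac12\big(\|q\|^2+\|\tilde q\|^2\big)\le\log(10/7).
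\end{equation}
To prove it, fix a real unit vector $g\in L^2(\R)$ and set
\[
a(\xi)=g(\xi_2)-\int_{\xi_2}^\infty\Gamma_{22}(\xi;\xi_2,s)g(s)\,ds,\qquad
\phi(\xi)=\int_{\xi_2}^\infty\Gamma_{12}(\xi;\xi_1,s)g(s)\,ds .
\]
Equation \eqref{dGamma} gives $\partial_{\xi_1}a=-\tilde q\phi$, and also
\[
\Gamma_{12}(\xi;\xi_1,s)=q(\xi_1,s)-\int_{\xi_2}^sq(\xi_1,v)\,\Gamma_{22}\big((\xi_1,v);v,s\big)\,dv .
\]
By Fubini's theorem, $\phi=\int_{\xi_2}^\infty qa\,d\xi_2'$. Since the diagonal blocks of $F$ vanish, $\Gamma_{22}=0$ at $\xi_1=-\infty$ and $\Gamma_{12}=F_{12}$ at $\xi_2=-\infty$.

We now regard $a,q,\tilde q$ as functions of $\xi_1$ with values in $L^2(d\xi_2)$. Write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and product in this space, and a prime for $d/d\xi_1$. Let $[u,v]$ be the operator with kernel $u(r)v(s)$ for $s>r$ and zero otherwise. We have shown that
\[
a'=-[\tilde q,q]\,a,\qquad a(-\infty)=g,\qquad F_{12}g=\langle q,a\rangle .
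\]
Transposing $F$ exchanges $q$ and $\tilde q$. This gives a function $b$ with
\[
b'=-[q,\tilde q]\,b,\qquad b(-\infty)=g,\qquad F_{21}^Tg=\langle\tilde q,b\rangle .
\]
Both coefficients are integrable in $\xi_1$ in operator norm. Adding the two triangular regions of integration, we get $\langle a,b\rangle'=-\langle q,a\rangle\langle\tilde q,b\rangle$.

Write $q=p+w$, $\tilde q=p-w$, $a=c+d$ and $b=c-d$, and put
\[
\sigma=\langle p,c\rangle+\langle w,d\rangle,\qquad \rho=\langle w,c\rangle+\langle p,d\rangle,\qquad S=[p,w]-[w,p].
\]
Then $\sigma=\frac12(F_{12}+F_{21}^T)g$ and $d'=-([p,p]-[w,w])d-Sc$. Therefore
\begin{equation}\label{energy}
\big(|c|^2-|d|^2\big)'=\rho^2-\sigma^2,\qquad
\big(|d|^2\big)'=\langle w,d\rangle^2-\langle p,d\rangle^2-2\langle Sc,d\rangle .
\end{equation}
Also $\|S\|_{HS}^2=|p|^2|w|^2-\langle p,w\rangle^2$, so $\|S\|\le|p||w|$.

Let $\mu(\xi_1)=\int_{\xi_1}^\infty(|p|^2+|w|^2)$ be the remaining mass, which decreases from $M$ to $0$. Define
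\[
A(\mu)=1-e^{-\mu},\qquad z=1-A-\log\frac{1-A}{1-2A},\qquad B(\mu)=\frac1z-1-A .
\]
As $A$ increases from $0$ to $3/10$, $z$ decreases from $1$ to $7/10-\log(7/4)>0$. With a dot for $d/d\mu$, we have $\dot A=1-A$, $B(0)=0$ and
\begin{equation}\label{Bdot}
\dot B=(1-A)\Big(\frac1{z^2}-1\Big)+\frac1{(1-2A)z^2}\ \ge\ \frac{(1+A+B)^2}{1-2A}.
\end{equation}
In particular $B\ge0$ and $\dot B\ge1+B$. Consider
\[
E(\xi_1)=\int_{-\infty}^{\xi_1}\sigma^2+A(\mu)|c|^2+B(\mu)|d|^2 .
\]
From \eqref{energy},
\begin{align*}
E'={}&(1-A)\langle p,c\rangle^2+A\langle w,c\rangle^2+(1+B)\langle w,d\rangle^2-B\langle p,d\rangle^2\\
&+2(1-A)\langle p,c\rangle\langle w,d\rangle+2A\langle w,c\rangle\langle p,d\rangle-2(A+B)\langle Sc,d\rangle\\
&-\big(|p|^2+|w|^2\big)\big(\dot A|c|^2+\dot B|d|^2\big).
\end{align*}
The first term is at most $\dot A|p|^2|c|^2$, and the third is at most $\dot B|w|^2|d|^2$. Put $X=|w||c|$ and $Y=|p||d|$. The second line is at most $2(1+A+B)XY$. Hence, by \eqref{Bdot},
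\[
E'\le-(1-2A)X^2+2(1+A+B)XY-\dot B\,Y^2\le0 .
\]
It follows that $\int_\R\sigma^2\le E(-\infty)=A(M)$, which is \eqref{key}.

\subsection{Global existence}

Assume \eqref{angle}, and let $\beta^0_{jk}(\xi_j,\xi_k)$ be the initial data. For each pair $j<k$, let $F_{jk}$ and $F_{kj}$ be the operators just constructed from $|\beta^0_{jk}|$ and $|\beta^0_{kj}|$. Assemble them into a $3\times3$ block operator $F$ with zero diagonal. By \eqref{key},
\[
\operatorname{Re}\langle(I-F)f,f\rangle\ge\sum_j\|f_j\|^2-2\sum_{j<k}\sin\vartheta_m\,\|f_j\|\,\|f_k\| .
\]
The leading minors of the quadratic form on the right are $1$, $\cos^2\vartheta_3$ and
\[
\big(\cos(\vartheta_1+\vartheta_2)-\sin\vartheta_3\big)\big(\cos(\vartheta_1-\vartheta_2)+\sin\vartheta_3\big).
\]
All three are positive by \eqref{angle}. So every compression of $I-F$ is invertible, and $Z$ is empty.

Formula \eqref{rec} now gives a real solution $\hat\beta$ of \eqref{beta} on all of $\R^3$, with a single $L^2$ majorant. At $\xi_m=-\infty$ the projection removes the $m$th component, and $\hat\beta_{jk}$ reduces to the potential of the two-component problem. Hence
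\begin{equation}\label{hat}
\hat\beta_{jk}=|\beta^0_{jk}|+\int_{-\infty}^{\xi_m}\hat\beta_{jm}\hat\beta_{mk}\,d\xi_m' .
\end{equation}
Negative parts of real numbers satisfy $(uv)^-\le|u|v^-+u^-|v|$. So the functions $\hat\beta_{jk}^-$ satisfy the inequality in the Appendix, and $\hat\beta\ge0$.

Let $T<T_+$. Put $\delta_{jk}=(|\beta_{jk}|-\hat\beta_{jk})^+$ for $0\le t\le T$, and $\delta_{jk}=0$ otherwise. On this slab,
\[
|\beta_{jm}||\beta_{mk}|-\hat\beta_{jm}\hat\beta_{mk}\le|\beta_{jm}|\,\delta_{mk}+\delta_{jm}\,\hat\beta_{mk}.
\]
Integrate \eqref{beta} from $t=0$, take absolute values, and subtract \eqref{hat}. Since $\hat\beta\geq0$, the part of the integral in \eqref{hat} over $t<0$ may be discarded. The Appendix then gives $\delta=0$.

Thus $|\beta_{jk}|\le\hat\beta_{jk}$ on $[0,T_+)$, and the $L^2$ norm stays bounded. By Theorem 2 the solution is global forward in time and scatters. The symmetry $\beta(\xi)\mapsto-\beta(-\xi)$ gives the same conclusion for negative times.

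\subsection{Blow-up at the threshold}

Sharpness is shown by a classical lump of the type in \cite{Craik,Cornille,KaupLump}. Let $\vartheta_m>0$ have sum $\pi/2$, and put $\eta_m=\tan\vartheta_j\tan\vartheta_k$. Then $\eta_1+\eta_2+\eta_3=1$. Choose real $f_m\in C_c^\infty(0,1)$ with $\int f_m^2=\eta_m$, and set
\[
\beta_{jk}=\frac{f_j(\xi_j)f_k(\xi_k)}{W},\qquad W=1-\sum_{m=1}^3\int_{-\infty}^{\xi_m}f_m^2 .
\]
In the coordinates $\zeta$ this has the form \eqref{lump}. On $\overline\Sigma_0$ some $\xi_m$ is nonpositive, so $W\ge\min_m\eta_m>0$ there. On the support of $\beta^0_{jk}$ we have $\xi_m<0$. Therefore
\[
M_m=\int_0^{\eta_j}\!\!\int_0^{\eta_k}\frac{du\,dv}{(1-u-v)^2}=\log\Big(1+\frac{\eta_j\eta_k}{\eta_m}\Big)=-\log\cos^2\vartheta_m .
\]
Since $W$ vanishes at $\xi=(1,1,1)$, Theorem 2 gives blow-up at a time $T_+\le3$. Theorem 4 is proved.

\section{Conclusion}

The $2+1$ dimensional six-wave system and its space-time shifted reduction were solved for arbitrary square integrable data. This supplies the two-dimensional theory and the nonlocal solutions left open in \cite{AGMO}. One conserved operator determines each solution, and the zeros of its determinant distinguish finite time blow-up, unbounded growth and scattering. All three were exhibited for the nonlocal system.

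For the six-wave system the sharp threshold is $\max_m M_m=\log(4/3)$. In particular, a solution of the shifted system \eqref{three} is global and scatters if $\iint|Q_m|^2\,dx\,dy<\Delta\log(4/3)$ at the initial time for each $m$. We do not claim that the constant is sharp within this reduction, because the threshold example does not satisfy \eqref{red}. Solutions that do not decay in all directions, such as line solitons, are not covered.

\appendix
\section*{Appendix}

Here we prove the Gronwall type statement used for uniqueness and comparison.
\begin{itemize}
\item \emph{Let $h_{jk}\in L^2(\R^2)$, and let $\delta_{jk}$ be measurable functions on $\R^3$. Suppose that, for almost all $(\xi_j,\xi_k)$ and all $\xi_m$,}
\[
0\le\delta_{jk}(\xi)\le h_{jk}(\xi_j,\xi_k),\qquad
\delta_{jk}(\xi)\le\int_{-\infty}^{\xi_m}\big(h_{jm}\delta_{mk}+\delta_{jm}h_{mk}\big)\,d\xi_m' .
\]
\emph{Then $\delta=0$.}
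\end{itemize}
Divide each axis into finitely many intervals, so that each $h_{jk}$ has norm at most $1/4$ on each resulting rectangle. This divides $\R^3$ into finitely many boxes, which are partially ordered coordinatewise. Suppose that $\delta=0$ on all boxes preceding a given one. On that box, let $\lambda$ be the largest of the $L^2(d\xi_j\,d\xi_k)$ norms of $\operatorname{ess\,sup}_{\xi_m}\delta_{jk}$; it is finite. The Cauchy--Schwarz inequality in $\xi_m'$ gives $\lambda\le\lambda/4+\lambda/4$, so $\lambda=0$. Induction over the boxes completes the proof.

For two solutions $\beta,\beta'$ with the same data, take $\delta_{jk}=|\beta_{jk}-\beta'_{jk}|$ on $0\le t\le T$ and zero elsewhere, and let $h$ be the sum of their majorants. This gives uniqueness forward in time. The symmetry $\beta(\xi)\mapsto-\beta(-\xi)$ gives it backward.

\end{document}
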